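\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\kms{\operatorname{KMS}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The possible temperatures of right LCM monoids]{The possible temperatures of \\ $C^*$-algebras of right LCM monoids}
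\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of inverse temperatures occur for the time evolution defined by a scale on a right LCM monoid: they are exactly the closed subsets of $[0,\infty)$ that are closed under addition. Each of them is realised by a monoid with nuclear $C^*$-algebra, and also by a monoid with a unique KMS-state at each of its positive inverse temperatures. Within the interval $[1,2)$, we show that the set on which uniqueness fails can be any $F_\sigma$-set. Without the right LCM condition, every closed subset of $[0,\infty)$ occurs for a submonoid of an amenable group.
\end{abstract}

\maketitle

\section{Introduction}

The first thing one wants to know about a $C^*$-dynamical system is at which temperatures it can be in equilibrium. For abstract systems there is no restriction: Bratteli, Elliott and Herman showed that every closed subset of $\R$ is the set of inverse temperatures of the KMS-states for some time evolution \cite{BEH}, and Christensen and Vaes have obtained realisation theorems of this kind for group actions on compact spaces \cite{CV}. The $C^*$-algebra of a monoid $S$, with the time evolution defined by a homomorphism $N\colon S\to[1,\infty)$, has always behaved in a far more orderly way. The aim of this paper is to find out exactly how much of this order is forced.

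We first recall what is known. The semigroup $C^*$-algebras of Nica \cite{Nic} and Li \cite{Li} have been a rich source of phase transitions, see for instance \cite{LR,CDL,LRRW}, and right LCM monoids have become the standard setting for a general theory. Building on \cite{ABLS}, Brownlowe, Larsen, Ramagge and Stammeier proved in \cite{BLRS} that for a generalised scale the inverse temperatures form the half-line $[1,\infty)$. They classified the KMS-states above the critical value $\beta_c$ where the partition function starts to converge, and gave sufficient conditions for uniqueness in the critical interval $[1,\beta_c]$. They also drew attention to how little is understood, in general, about the range between the least inverse temperature and $\beta_c$.

For arbitrary scales, Afsar, Larsen and Neshveyev \cite{ALN} and Neshveyev and Stammeier \cite{NS} reduced the existence of a $\kms_\beta$-state to an infinite system of inequalities, and \cite{NS} contains a necessary and sufficient condition for uniqueness. Bruce, Laca, Ramagge and Sims showed that for a finitely generated quasi-lattice ordered monoid, inverse temperatures below $\beta_c$ can only come from roots of the clique polynomial \cite{BLRSi}. Gazdag, Laca and Larsen found a gap between $0$ and $\beta_c$ for braid monoids \cite{GLL}. These results say how to test a given monoid at a given $\beta$. They do not say which sets can be the outcome of the test, and in all nonempty examples known to us the outcome is a half-line together with finitely many points.

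Our main result, Theorem~\ref{thm:main}, answers this question completely. There is one law that every right LCM monoid obeys: a $\kms_\beta$-state and a $\kms_\gamma$-state can be multiplied to give a $\kms_{\beta+\gamma}$-state, so the inverse temperatures form a closed subsemigroup of $[0,\infty)$. And there is no other law, because every closed subsemigroup occurs. For example, there is a right LCM monoid with KMS-states exactly at the positive integers, and another one whose inverse temperatures below $2$ form a Cantor set.

Two further theorems complete the picture. Theorem~\ref{thm:uniqueness} treats uniqueness. The set where uniqueness fails is always an $F_\sigma$-set, and in the window $[1,2)$, where addition imposes no constraint, every $F_\sigma$-set occurs. Thus uniqueness can be lost and regained infinitely often as the system is cooled. Theorem~\ref{thm:nonLCM} shows that the additive law really comes from least common multiples: for reduced $C^*$-algebras of general submonoids of amenable groups, every closed subset of $[0,\infty)$ occurs.

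The additive law is a short consequence of the diagonal map $v_s\mapsto v_s\otimes v_s$, which appears in a $K$-theoretic context in \cite{CEL}. The work lies in the converse. We need a function $f$ on a finite lattice whose powers $f^\beta$ have nonnegative M\"obius transform for all $\beta$ in a given semigroup $\Sigma$, but not for a given $\gamma\notin\Sigma$. We obtain it by induction on the size of $\gamma$. The law of large numbers allows us to turn a failure of positivity at all the differences $\gamma-\beta$, for nonzero $\beta\in\Sigma$, into a failure at $\gamma$ itself. We then plant the resulting lattices in monoids, using the groups of Houghton and Thompson.

Questions about positivity of real powers have a long history elsewhere. The prototypes are Gindikin's theorem on Riesz distributions \cite{Gin} and the theorem of FitzGerald and Horn on Hadamard powers \cite{FH}, and Baslingker and Dan have found matrices whose admissible Hadamard powers include several disjoint intervals \cite{BD}. Functions on Boolean lattices with nonnegative M\"obius transform are the inclusion functionals of random sets, see \cite{Mol}. We are not aware of an earlier separation theorem like Proposition~\ref{prop:separation}.

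Section~\ref{sec:prelim} collects background, and Section~\ref{sec:main} presents the three theorems. Section~\ref{sec:toolkit} contains the additive law and the construction of the lattices. In Section~\ref{sec:compression} we turn weighted posets into submonoids of amenable groups, and in Section~\ref{sec:forest} into monoids of forests with unique KMS-states. Section~\ref{sec:nonLCM} deals with monoids that are not right LCM, and Section~\ref{sec:reentrant} with the uniqueness set.

\section{Preliminaries}\label{sec:prelim}

\subsection{Right LCM monoids and their \texorpdfstring{$C^*$}{C*}-algebras}

A left cancellative monoid $S$ is \emph{right LCM} if $sS\cap tS$ is empty or of the form $rS$, for all $s,t\in S$. Its $C^*$-algebra $C^*(S)$ is universal for isometries $v_s$ with $v_sv_t=v_{st}$ whose range projections $e_{sS}:=v_sv_s^*$ satisfy $e_{sS}e_{tS}=e_{sS\cap tS}$, where $e_\emptyset:=0$. We call the elements $v_sv_t^*$ \emph{monomials}. A product of two monomials is a monomial or zero, and the monomials span a dense subalgebra.

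For any left cancellative monoid, $C^*_r(S)$ is the $C^*$-algebra generated by the isometries $\delta_t\mapsto\delta_{st}$ on $\ell^2(S)$. We denote these by $v_s$ as well, so that $e_{sS}$ becomes the indicator function of $sS$. The indicator functions of distinct principal right ideals are linearly independent, as one sees by evaluating a relation at a generator of an ideal that is maximal among those occurring in it. If $S$ is right LCM, their span is a union of finite-dimensional $C^*$-algebras. In that case every family of projections with the same multiplication table defines a $*$-homomorphism on their closed span. In particular, the regular representation $C^*(S)\to C^*_r(S)$ is injective on the closed span of the $e_{sS}$.

\subsection{KMS-states}

A \emph{scale} on $S$ is a nontrivial homomorphism $N\colon S\to[1,\infty)$. It defines time evolutions on $C^*(S)$ and $C^*_r(S)$ by $\sigma_u(v_s)=N(s)^{iu}v_s$. A state $\phi$ is a $\kms_\beta$-state if $\phi(xy)=\phi(y\sigma_{i\beta}(x))$ for analytic $x,y$. For $\beta=0$ this means that $\phi$ is a trace. By taking adjoints and moving one letter at a time, the condition reduces to
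\begin{equation}\label{eq:KMS}
\phi(v_sy)=N(s)^{-\beta}\phi(yv_s)
\end{equation}
for all $s\in S$ and all words $y$ in the isometries and their adjoints. In particular $\phi(e_{sS})=N(s)^{-\beta}$, which forces $\beta\geq0$.

\begin{definition}
We write $\Sigma(S,N)$ and $\Sigma_r(S,N)$ for the sets of $\beta\in\R$ for which $C^*(S)$, respectively $C^*_r(S)$, has a $\kms_\beta$-state. We write $\Theta(S,N)$ for the set of $\beta>0$ for which $C^*(S)$ has more than one $\kms_\beta$-state. A set $\Sigma\subset\R$ is \emph{additive} if $\Sigma+\Sigma\subset\Sigma$.
\end{definition}

Suppose that $S$ is a submonoid of a group $G$. A word in the $v_s$ and $v_s^*$ has a \emph{degree} $g\in G$, namely the product of the corresponding elements $s$ and $s^{-1}$. In $C^*_r(S)$ it sends each $\delta_t$ to $\delta_{gt}$ or to $0$. Let $\CD\subset\ell^\infty(S)$ be the closed span of the words of degree $1$. The next lemma is a variant of the existence criteria in \cite{ALN,NS}.

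\begin{lemma}\label{lem:criterion}
Let $S$ be a submonoid of a group with a scale $N$, and suppose that the projections $e_{sS}$ span a dense subspace of $\CD$. Then $\beta\in\Sigma_r(S,N)$ if and only if there is a state $\mu$ on $\CD$ with $\mu(e_{sS})=N(s)^{-\beta}$ for all $s\in S$. If $S$ is right LCM, then the hypothesis on $\CD$ holds and $\Sigma(S,N)=\Sigma_r(S,N)$.
\end{lemma}

\begin{proof}
A $\kms_\beta$-state restricts to such a state. Conversely, let $\mu$ be given. The expectation $E$ onto $\ell^\infty(S)$ fixes the words of degree $1$ and kills the others, so $\phi:=\mu\circ E$ is a state on $C^*_r(S)$. Both sides of \eqref{eq:KMS} vanish unless $y$ has degree $s^{-1}$. In that case $y=yv_sv_s^*$, so $v_sy=v_sdv_s^*$ with $d:=yv_s\in\CD$. The identity $\mu(v_sdv_s^*)=N(s)^{-\beta}\mu(d)$ holds for $d=e_{tS}$, hence on all of $\CD$. This gives \eqref{eq:KMS}.

If $S$ is right LCM, the nonzero words of degree $1$ are the $e_{sS}$. A $\kms_\beta$-state on $C^*_r(S)$ pulls back to $C^*(S)$. A $\kms_\beta$-state on $C^*(S)$ yields $\mu$, because the regular representation is injective on the closed span of the $e_{sS}$.
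\end{proof}

\subsection{Weighted posets}

\begin{definition}
A \emph{weighted poset} is a finite poset $P$ with at least two elements and a least element $o$, together with a strictly decreasing function $f\colon P\to(0,1]$ such that $f(o)=1$. Its \emph{masses} at $\beta\geq0$ are the unique numbers $m_\beta(x)$ with
\[\sum_{y\geq x}m_\beta(y)=f(x)^\beta\quad\text{for all }x\in P.\]
We put $\Lambda(P,f):=\{\beta\geq0\mid m_\beta(x)\geq0\text{ for all }x\in P\}$. We call $P$ a \emph{quasi-lattice} if any two elements with a common upper bound have a least one.
\end{definition}

The masses are continuous in $\beta$, so $\Lambda(P,f)$ is closed. For $\beta\in\Lambda(P,f)$ we regard $m_\beta$ as a probability measure on $P$. If $P$ is a lattice, then $\Lambda(P,f)$ contains $0$ and is additive, since the meet of independent elements with laws $m_\beta$ and $m_\gamma$ has law $m_{\beta+\gamma}$.

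\begin{example}\label{ex:basic}
A two-element chain has $\Lambda=[0,\infty)$. The quasi-lattice consisting of $o$ and two incomparable elements of weight $2^{-1/c}$ has $m_\beta(o)=1-2^{1-\beta/c}$, so $\Lambda=[c,\infty)$.
\end{example}

\section{Main results on KMS-states}\label{sec:main}

We state the three theorems here, and indicate where their parts are proved.

\begin{thm}\label{thm:main}
A set $\Sigma\subset\R$ equals $\Sigma(S,N)$ for some right LCM monoid $S$ with a scale $N$ if and only if $\Sigma$ is a closed additive subset of $[0,\infty)$. For every such $\Sigma$ the following hold.
\begin{enumerate}[(1)]
\item One can choose $S$ to be a countable submonoid of an amenable group. In particular, $C^*(S)$ is then nuclear.
\item One can instead choose $S$ to be a countable submonoid of a group, with $N(s)>1$ for all $s\neq1$, such that there is exactly one $\kms_\beta$-state for each positive $\beta\in\Sigma$.
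\item For every compact $K\subset[0,\infty)\setminus\Sigma$ there is a finitely generated right LCM submonoid $S$ of an amenable group, with a scale $N$, such that $\Sigma\subset\Sigma(S,N)\subset[0,\infty)\setminus K$.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity is part of Proposition~\ref{prop:product}. Corollary~\ref{cor:family} writes a closed additive set as $\bigcap_n\Lambda(P_n,f_n)$ for countably many weighted quasi-lattices. Part (1) then follows from Proposition~\ref{prop:Houghton}, with nuclearity by \cite[Theorem~5.6.44]{CELY}. Part (2) follows from Proposition~\ref{prop:forest}. For (3), finitely many of the closed sets $\Lambda(P_n,f_n)$ already have an intersection disjoint from $K$, and we apply Proposition~\ref{prop:Houghton} to these.
\end{proof}

\begin{thm}\label{thm:uniqueness}
\begin{enumerate}[(1)]
\item For a countable right LCM monoid $S$ with a scale $N$, the set $\Theta(S,N)$ is a countable union of $\sigma$-compact additive sets. In particular it is an $F_\sigma$-set, and it contains the positive integer multiples of each of its elements.
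\item Let $C$ be a relatively closed subset of $[1,2)$ and let $T\subset C$ be an $F_\sigma$-set. Then there is a countable right LCM submonoid $S$ of a group, with a scale $N$, such that
\[\Sigma(S,N)\cap[1,2)=C\quad\text{and}\quad\Theta(S,N)\cap[1,2)=T.\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:nonLCM}
Every closed subset of $[0,\infty)$ equals $\Sigma_r(S,N)$ for a countable submonoid $S$ of an amenable group and a scale $N$ on $S$.
\end{thm}

The first part of Theorem~\ref{thm:uniqueness} is contained in Proposition~\ref{prop:product}, and the second is proved in Section~\ref{sec:reentrant}. Theorem~\ref{thm:nonLCM} is proved in Section~\ref{sec:nonLCM}.

\begin{remark}
For every closed set $C\subset[1,2]$, the set $C\cup[2,\infty)$ is additive, so Theorem~\ref{thm:main} applies to it. By part (3), the inverse temperatures of a finitely generated monoid can include arbitrarily many intervals separated by gaps. Taking $C=[1,2)$ in Theorem~\ref{thm:uniqueness}, we get a monoid for which the $\kms_\beta$-state with $\beta\in[1,2)$ is unique exactly when $\beta$ is irrational. There is no countable right LCM monoid for which it is unique exactly when $\beta$ is rational. The window $[1,2)$ cannot be replaced by $[1,2]$, since both existence and non-uniqueness pass from $1$ to $2$.
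\end{remark}

Each monoid that we construct has infinitely many principal right ideals $sS$ with the same value $N(s)>1$. Its partition function therefore diverges everywhere, and all the phenomena above take place inside the critical range. This is also why there is no conflict with the results of \cite{BLRSi} for finitely generated quasi-lattice orders. We have not been able to answer the following.

\begin{question}
Which closed additive sets occur when the partition function converges for large $\beta$? Which pairs $(\Sigma(S,N),\Theta(S,N))$ occur on the whole half-line?
\end{question}

\section{The toolkit: products of states, square-free exponentials, and weighted lattices}\label{sec:toolkit}

\subsection{Products of KMS-states}

\begin{proposition}\label{prop:product}
Let $S$ be a right LCM monoid with a scale $N$. If $\phi$ is a $\kms_\beta$-state and $\psi$ is a $\kms_\gamma$-state on $C^*(S)$, then there is a $\kms_{\beta+\gamma}$-state $\phi*\psi$ with
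\[(\phi*\psi)(x)=\phi(x)\psi(x)\quad\text{for every monomial }x.\]
The set $\Sigma(S,N)$ is a closed additive subset of $[0,\infty)$. If $S$ is countable, then $\Theta(S,N)$ is a countable union of $\sigma$-compact additive sets.
\end{proposition}

\begin{proof}
The isometries $v_s\otimes v_s$ satisfy the defining relations of $C^*(S)$. Hence there is a $*$-homomorphism $\Delta\colon C^*(S)\to C^*(S)\otimes C^*(S)$ with $\Delta(x)=x\otimes x$ for all monomials $x$. Put $\phi*\psi:=(\phi\otimes\psi)\circ\Delta$. If $y$ is a monomial, then $v_sy$ and $yv_s$ are monomials or zero. Multiplying the identities \eqref{eq:KMS} for $\phi$ and $\psi$ thus gives \eqref{eq:KMS} for $\phi*\psi$ at $\beta+\gamma$. So $\Sigma(S,N)$ is additive. It is closed because the state space is compact and \eqref{eq:KMS} is a closed condition on the pair $(\beta,\phi)$.

For a monomial $x$, let $\Theta_x$ be the set of $\beta>0$ for which two $\kms_\beta$-states differ at $x$. Then $\Theta(S,N)=\bigcup_x\Theta_x$. The set of $\beta\in[1/k,k]$ for which two $\kms_\beta$-states differ by at least $1/k$ at $x$ is compact, so $\Theta_x$ is $\sigma$-compact. Let $\beta,\gamma\in\Theta_x$. Choose $\kms_\beta$-states with $\phi(x)\neq\phi'(x)$ and a $\kms_\gamma$-state with $\psi(x)\neq0$. Then $\phi*\psi$ and $\phi'*\psi$ differ at $x$, so $\beta+\gamma\in\Theta_x$.
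\end{proof}

\subsection{Square-free exponentials}

For a finite set $E$, let $\CA_E$ be the commutative real algebra with generators $z_e$, $e\in E$, and relations $z_e^2=0$. It has the basis $z^A:=\prod_{e\in A}z_e$, $A\subset E$. We write $x\geq0$ if all coefficients of $x$ are nonnegative. Such elements are closed under products. An \emph{exponent} is an element $h$ of some $\CA_E$ with constant term zero, and we put
\[\Lambda(h):=\{\beta\in\R\mid e^{\beta h}\geq0\}.\]
This is a closed additive set containing $0$. Since $e^{\beta h}$ has constant term $1$, exponents in disjoint sets of variables satisfy
\begin{equation}\label{eq:disjoint}
\Lambda(h_1+h_2)=\Lambda(h_1)\cap\Lambda(h_2).
\end{equation}

\begin{example}
For $h=z_1+z_2+z_3-z_1z_2-z_1z_3-z_2z_3+2.21\,z_1z_2z_3$, the coefficients of $e^{\beta h}$ are $1$, $\beta$, $\beta(\beta-1)$ and $\beta(\beta-1.3)(\beta-1.7)$. So $\Lambda(h)=\{0\}\cup[1,1.3]\cup[1.7,\infty)$.
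\end{example}

Let $\Sigma\subsetneq[0,\infty)$ be a closed additive set that contains $0$ and a half-line. Then $\Sigma$ has a least positive element $a$, since otherwise it would be dense. Choose $b\geq a$ with $[b,\infty)\subset\Sigma$. Every nonzero element of $\Sigma$ is a finite sum of elements of the compact set
\begin{equation}\label{eq:Sigma0}
\Sigma_0:=\Sigma\cap[a,2b].
\end{equation}
The next lemma is the heart of the paper.

\begin{lemma}\label{lem:exponent}
For $\Sigma$ as above and every $\gamma\in\R\setminus\Sigma$, there is an exponent $h$ with $\Sigma\subset\Lambda(h)$ and $\gamma\notin\Lambda(h)$.
\end{lemma}

\begin{proof}
We prove the statement for all $\gamma<ka$ by induction on $k\geq0$. For $\gamma<0$ take $h=z_1$. Now assume the statement below $ka$, and let $\gamma\notin\Sigma$ with $0<\gamma<(k+1)a$.

For $\beta\in\Sigma_0$ the number $\gamma-\beta$ is smaller than $ka$, and it is not in $\Sigma$ because $\Sigma$ is additive. By the induction hypothesis, compactness of $\Sigma_0$ and \eqref{eq:disjoint}, there is an exponent $h\in\CA_E$ with
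\begin{equation}\label{eq:differences}
\Sigma\subset\Lambda(h)\quad\text{and}\quad\gamma-\beta\notin\Lambda(h)\text{ for all }\beta\in\Sigma_0.
\end{equation}
If $\gamma\notin\Lambda(h)$ we are done, so assume $e^{\gamma h}\geq0$.

For a nonzero $x\geq0$ in $\CA_E$, let $[x]$ be the probability vector on the power set $2^E$ obtained by normalising the coefficients of $x$. Put $p:=[e^{\gamma h}]$. For $\beta\in\Sigma_0$, let $C_\beta$ be the convex hull of the vectors $[z^Be^{\beta h}]$, $B\subset E$. If $p$ belonged to $C_\beta$, then $e^{\gamma h}=ye^{\beta h}$ for some $y\geq0$. This would give $e^{(\gamma-\beta)h}=y\geq0$, contrary to \eqref{eq:differences}. The union of the sets $C_\beta$ is compact, being a continuous image of the product of $\Sigma_0$ with a simplex. So there is $\delta>0$ such that, in the Euclidean norm,
\[\|q-p\|^2\geq\delta\quad\text{for all }\beta\in\Sigma_0\text{ and }q\in C_\beta.\]

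Fix an integer $n>1/\delta$. For a tuple $\bA=(A_1,\dots,A_n)$ of subsets of $E$, let $\operatorname{emp}(\bA)$ be the average of the point masses at $A_1,\dots,A_n$, and set
\[\Phi(\bA):=\|\operatorname{emp}(\bA)-p\|^2-\delta.\]
Suppose that the $A_i$ are independent random sets. If all their laws lie in the same $C_\beta$, then so does the mean of $\operatorname{emp}(\bA)$, and Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
\EE\,\Phi(\bA)\geq\|\EE\operatorname{emp}(\bA)-p\|^2-\delta\geq0.
\end{equation}
If all their laws equal $p$, then
\begin{equation}\label{eq:variance}
\EE\,\Phi(\bA)=\frac{1-\|p\|^2}{n}-\delta<0.
\end{equation}

We encode these inequalities in a new exponent. Identify tuples $\bA$ with subsets of $E\times\{1,\dots,n\}$, and write $\bA^c$ for the complement. Let $H$ be the sum of $n$ copies of $h$ in the corresponding disjoint sets of variables. With one more variable $w$, define
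\[h':=H+w\sum_{\bA}\Phi(\bA)z^{\bA^c},\qquad\text{so that}\qquad e^{\beta h'}=e^{\beta H}+\beta w\sum_{\bA}\Phi(\bA)z^{\bA^c}e^{\beta H}.\]
The coefficients that do not involve $w$ are nonnegative for $\beta\in\Sigma$. For tuples $\bA$ and $\bB$, the coefficient of $z^{\bB^c}$ in $z^{\bA^c}e^{\beta H}$ equals the coefficient of $z^{\bA}$ in $z^{\bB}e^{\beta H}$. Indeed, both vanish unless $\bB\subset\bA$, and then both are the coefficient of $z^{\bA\setminus\bB}$ in $e^{\beta H}$. Moreover, $z^{\bB}e^{\beta H}$ is the tensor product of the elements $z^{B_i}e^{\beta h}$.

So for $\beta\in\Sigma_0\cup\{\gamma\}$, the coefficient of $wz^{\bB^c}$ in $e^{\beta h'}$ is a positive multiple of $\EE\,\Phi(\bA)$, where the $A_i$ are independent with laws $[z^{B_i}e^{\beta h}]$. By \eqref{eq:Jensen} we get $\Sigma_0\subset\Lambda(h')$, and hence $\Sigma\subset\Lambda(h')$. By \eqref{eq:variance} with $\bB=\emptyset$ we get $\gamma\notin\Lambda(h')$.
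\end{proof}

\subsection{From exponentials to weighted lattices}

\begin{proposition}\label{prop:separation}
Let $\Sigma\subset[0,\infty)$ be closed and additive, and let $\gamma\in(0,\infty)\setminus\Sigma$. Then there is a weight $f$ on a finite Boolean lattice $2^E$ with $\Sigma\subset\Lambda(2^E,f)$ and $\gamma\notin\Lambda(2^E,f)$.
\end{proposition}

\begin{proof}
We may replace $\Sigma$ by the closed additive set $\{0\}\cup\Sigma\cup[\gamma+1,\infty)$. Take $\Sigma_0$ as in \eqref{eq:Sigma0} and $h\in\CA_E$ as in Lemma~\ref{lem:exponent}. Add $\eta\sum_{A\neq\emptyset}z^A$ to $h$, where $\eta>0$. Then all coefficients of $e^{\beta h}$ become strictly positive for $\beta\in\Sigma_0$, and if $\eta$ is small then $e^{\gamma h}$ still has a negative coefficient.

For $\varepsilon\geq0$, deform the relations of $\CA_E$ to $z_e^2=\varepsilon z_e$, keeping the basis $z^A$. Let $c_A(\beta,\varepsilon)$ be the coefficient of $z^A$ in the exponential of $\beta h$, computed in the deformed algebra. It is jointly continuous in $(\beta,\varepsilon)$. So we can fix $\varepsilon>0$ such that $c_A(\beta,\varepsilon)>0$ for all $A$ and all $\beta\in\Sigma_0$, while $c_A(\gamma,\varepsilon)<0$ for some $A$.

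For $K\subset E$, let $\chi_K$ be the character of the deformed algebra with $\chi_K(z_e)=0$ for $e\in K$ and $\chi_K(z_e)=\varepsilon$ for $e\notin K$. Put $f(K):=\exp(\chi_K(h)-\chi_\emptyset(h))$. Then $f(\emptyset)=1$ and
\[f(K)^\beta=\sum_{L\supset K}m_\beta(L),\quad\text{where}\quad m_\beta(L)=e^{-\beta\chi_\emptyset(h)}\,\varepsilon^{|E\setminus L|}\,c_{E\setminus L}(\beta,\varepsilon).\]
These masses are strictly positive for $\beta\in\Sigma_0$. In particular $f$ is strictly decreasing, so it is a weight. Now $\Lambda(2^E,f)$ is additive and contains $\{0\}\cup\Sigma_0$, so it contains $\Sigma$. It does not contain $\gamma$.
\end{proof}

\begin{corollary}\label{cor:family}
Every closed additive set $\Sigma\subset[0,\infty)$ equals $\bigcap_n\Lambda(P_n,f_n)$ for a nonempty countable family of weighted quasi-lattices. If $0\in\Sigma$, they can be chosen to be lattices.
\end{corollary}

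\begin{proof}
For every $\gamma\in[0,\infty)\setminus\Sigma$ there is a weighted quasi-lattice with $\Sigma\subset\Lambda$ and $\gamma\notin\Lambda$. For $\gamma>0$ this is Proposition~\ref{prop:separation}. For $\gamma=0$ use Example~\ref{ex:basic}, with $c>0$ such that $\Sigma\subset[c,\infty)$. The complements of these sets $\Lambda$ form an open cover of $[0,\infty)\setminus\Sigma$. Take a countable subcover, and add a two-element chain to the family.
\end{proof}

\section{Compression monoids and Houghton groups}\label{sec:compression}

In a monoid, the order structure above every element looks the same as the one above the identity. A finite poset is far from being homogeneous in this sense. We repair this by taking infinitely many copies of the poset, with each of its elements serving infinitely often as the starting point.

Let $(P_i,f_i)_{i\in I}$ be a nonempty countable family of weighted posets, and order $X:=\prod_iP_i$ coordinatewise. Fix $\lambda\in X$, and let $\CL$ be the set of points that differ from $\lambda$ in finitely many coordinates. A \emph{symmetry} is a map $g\colon X\to X$ with $g\lambda\in\CL$ of the form
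\[(g\xi)_{\pi(i)}=\alpha_i(\xi_i),\]
where $\pi$ is a permutation of $I$ and each $\alpha_i\colon P_i\to P_{\pi(i)}$ is a weight-preserving order isomorphism. Suppose that a countable group $G$ acts by symmetries, and transitively on $\CL$. We define the \emph{compression monoid} and its scale by
\[S:=\{g\in G\mid g\lambda\geq\lambda\},\qquad N(g):=\prod_{i\in I}\frac{f_i(\lambda_i)}{f_i((g\lambda)_i)}.\]
The function $W(\xi,\xi'):=\prod_if_i(\xi_i)/f_i(\xi_i')$ on $\CL\times\CL$ is $G$-invariant. Hence $N(gh)=W(\lambda,g\lambda)W(g\lambda,gh\lambda)=N(g)N(h)$. We also put $Y:=\{\xi\in X\mid\xi\geq\lambda\}$ and $Y_s:=\{\xi\in X\mid\xi\geq s\lambda\}$ for $s\in S$.

\begin{proposition}\label{prop:compression}
The map $N$ is a scale on $S$, and $\Sigma_r(S,N)=\bigcap_i\Lambda(P_i,f_i)$. If all $P_i$ are quasi-lattices, then $S$ is right LCM, and $\Sigma(S,N)$ is the same set.
\end{proposition}

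\begin{proof}
For $g,h\in G$ we have
\begin{equation}\label{eq:order}
h\in gS\iff h\lambda\geq g\lambda.
\end{equation}
Given $i\in I$, transitivity provides $g\in G$ with $(g\lambda)_i=o$. So there is $j\in I$ with $(P_j,f_j)\cong(P_i,f_i)$ and $\lambda_j=o$. Raising this coordinate shows that $N$ is nontrivial on $S$, and clearly $N\geq1$ on $S$.

The map $s\mapsto s\lambda$ sends $S$ onto the dense subset $Y\cap\CL$ of the compact space $Y$, so it embeds $C(Y)$ into $\ell^\infty(S)$. By \eqref{eq:order}, the indicator function of $Y_s$ goes to $e_{sS}$. These functions span all locally constant functions on $Y$, because on a finite poset the indicator functions of the sets $\{y\mid y\geq x\}$ form a basis. A word of degree $1$ is the indicator function of a set $S\cap g_1S\cap\dots\cap g_nS$ with $g_k\in G$, and by \eqref{eq:order} this is a locally constant function on $Y$. Thus $\CD=C(Y)$, and Lemma~\ref{lem:criterion} applies.

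Suppose that $\beta$ lies in every $\Lambda(P_i,f_i)$. Condition the measure $m_\beta$ on $P_i$ to the set $\{x\mid x\geq\lambda_i\}$, and let $\mu_\beta$ be the product of these measures. Then $\mu_\beta(Y_s)=N(s)^{-\beta}$ for all $s$. Conversely, let $\mu$ be a probability measure on $Y$ with this property. Its marginal at a coordinate $j$ with $\lambda_j=o$ gives the set $\{y\mid y\geq x\}$ the measure $f_j(x)^\beta$. So $\beta\in\Lambda(P_j,f_j)$, and by the first paragraph $\beta\in\Lambda(P_i,f_i)$ for all $i$.

Finally, let all $P_i$ be quasi-lattices and $s,t\in S$. If $s\lambda$ and $t\lambda$ have no common upper bound, then $sS\cap tS=\emptyset$. Otherwise their coordinatewise join is $r\lambda$ for some $r\in S$, and $sS\cap tS=rS$ by \eqref{eq:order}.
\end{proof}

\begin{proposition}\label{prop:Houghton}
For every nonempty countable family of weighted posets $(P_n,f_n)$, there is a countable submonoid $S$ of an amenable group, with a scale $N$, such that $\Sigma_r(S,N)=\bigcap_n\Lambda(P_n,f_n)$. If all $P_n$ are quasi-lattices, then $S$ is right LCM and $\Sigma(S,N)=\Sigma_r(S,N)$. If the family is finite, then $S$ is finitely generated.
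\end{proposition}

\begin{proof}
Let $I$ be the disjoint union of the sets $I_n:=P_n\times\Z$. To each coordinate $(x,k)\in I_n$ attach the poset $P_n$, and put $\lambda_{(x,k)}:=x$. The set $I_n$ consists of $2|P_n|$ half-lines. Let $H_n$ be the group of permutations of $I_n$ that act on each half-line as a translation outside a finite set. This is a Houghton group \cite{Hou,Bro}. It is an extension of a free abelian group by the locally finite group of finitary permutations, so $G:=\bigoplus_nH_n$ is countable and amenable. It acts by symmetries, by permuting coordinates.

Let $\xi\in\CL$. For $x\in P_n$, the set of $i\in I_n$ with $\xi_i=x$ differs from $\{x\}\times\Z$ by a finite set. So there is a bijection from $\{x\}\times\Z$ onto it which is a translation near both ends, and we take the identity when the two sets agree. These bijections combine to an element $g\in G$ with $g\lambda=\xi$. Hence Proposition~\ref{prop:compression} applies.

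Now let the family be finite. The group of units of $S$ is the stabiliser of $\lambda$. It is a finite product of copies of the finitely generated group $\operatorname{Sym}_{\mathrm{fin}}(\Z)\rtimes\Z$, and it is transitive on each line $\{x\}\times\Z$. For each $n$ and each pair $x<y$ in $P_n$, choose $t\in S$ such that $t\lambda$ arises from $\lambda$ by changing the entry at $(x,0)$ to $y$. If $s\in S$ is not a unit, pick a coordinate where $s\lambda\neq\lambda$. There are a unit $u$ and one of the chosen elements $t$ such that $ut\lambda$ agrees with $s\lambda$ in this coordinate and with $\lambda$ in all others. Then $s=uts'$ with $s'\in S$, and $s'\lambda$ differs from $\lambda$ in fewer coordinates than $s\lambda$ does. By induction, $S$ is generated by its units and the finitely many elements $t$.
\end{proof}

\section{Monoids of forests with unique equilibrium}\label{sec:forest}

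The monoids in Proposition~\ref{prop:Houghton} have many units, and these produce additional KMS-states. We now give a second construction, which has no nontrivial units.

Let $(P,f)$ be a weighted quasi-lattice with $m$ elements. In this section we write its order as $\preceq$. We identify $P$ with $\{0,\dots,m-1\}$ in such a way that $x\preceq y$ implies $x\leq y$. In particular $o=0$.

Let $\CT$ be the infinite planar forest with roots $0,1,2,\dots$, in which every node has children numbered $0,\dots,m$. Give the root $k$ the colour $k\bmod m$, and give the $j$-th child of a node of colour $c$ the colour $(c+j)\bmod m$. A \emph{finite forest} is a finite set $s$ of nodes that contains the parents of its elements. Its \emph{leaves} are the nodes outside $s$ that are roots or have their parent in $s$. We number them $0,1,2,\dots$ from left to right. The $k$-th leaf has colour $k\bmod m$, because adding one node to $s$ replaces a leaf by $m+1$ leaves of consecutive colours.

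Let $\iota_s\colon\CT\to\CT\setminus s$ be the bijection that sends the root $k$ to the $k$-th leaf and commutes with taking $j$-th children. It preserves colours. With the product $st:=s\cup\iota_s(t)$, the finite forests form the positive monoid of the generalised Thompson group $F_{m+1}$, and this monoid embeds in $F_{m+1}$, see \cite{Bro,BG}.

Join every node of colour less than $m-1$ to its child number $1$. The components of the resulting graph are called \emph{tracks}. The colours along a track $\ft$ are $x_\ft,x_\ft+1,\dots,m-1$ for some $x_\ft\in P$. A finite forest $s$ without nodes of colour $m-1$ meets each track $\ft$ in a proper initial segment. Let $y_\ft(s)\in P$ be the colour of the first node of $\ft$ outside $s$. We define $S(P)$ to be the set of those $s$ for which $y_\ft(s)\succeq x_\ft$ for all $\ft$, and we put
\[N(s):=\prod_\ft\frac{f(x_\ft)}{f(y_\ft(s))}.\]

\begin{lemma}\label{lem:forest}
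The set $S(P)$ is a right LCM submonoid of $F_{m+1}$, and $N$ is a scale with $\inf_{s\neq1}N(s)>1$. For $s,t\in S(P)$, we have $t\in sS(P)$ if and only if $y_\ft(t)\succeq y_\ft(s)$ for all $\ft$. The elements $s$ and $t$ have a common right multiple if and only if all joins $y_\ft(s)\vee y_\ft(t)$ exist, and then these joins are the values of $y_\ft$ on the least one.
\end{lemma}

\begin{proof}
Let $s\in S(P)$. The map $\iota_s$ sends the tracks bijectively onto the sets $\ft\setminus s$. If $\iota_s(\ft')=\ft\setminus s$, then
\[x_{\ft'}=y_\ft(s)\quad\text{and}\quad y_\ft(su)=y_{\ft'}(u)\]
for every finite forest $u$ without nodes of colour $m-1$. So $S(P)$ is a monoid, $N$ is multiplicative, and $y_\ft(su)\succeq y_\ft(s)$ for $u\in S(P)$. Conversely, if $y_\ft(t)\succeq y_\ft(s)$ for all $\ft$, then $t\supset s$. The same formulas show that $u:=\iota_s^{-1}(t\setminus s)$ lies in $S(P)$, and $t=su$. The bound on $N$ holds because $f$ is strictly decreasing on a finite poset.

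If $s$ and $t$ have a common right multiple, then the joins $y_\ft:=y_\ft(s)\vee y_\ft(t)$ exist. Suppose conversely that they exist. Let $r$ consist of the nodes of colour less than $y_\ft$ on $\ft$, for all $\ft$. Then $r\supset s\cup t$, and $r$ meets only those tracks that meet $s\cup t$. A node of $r$ either has its parent on the same track, or is the first node of its track and therefore lies in $s\cup t$. So $r$ is a finite forest. It belongs to $S(P)$, and it is the least common right multiple by the first paragraph.
\end{proof}

\begin{proposition}\label{prop:forest}
Let $(P_n,f_n)$ be a nonempty countable family of weighted quasi-lattices. Let $S:=\bigoplus_nS(P_n)$, and let $N$ be the product of the scales. Then $S$ is a right LCM submonoid of a group, $N(s)>1$ for $s\neq1$, and $\Sigma(S,N)=\bigcap_n\Lambda(P_n,f_n)$. For each positive $\beta$ in this set the $\kms_\beta$-state is unique.
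\end{proposition}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:forest}. Its description of divisibility carries over to $S$ if we let $\ft$ range over the tracks of all summands.

Suppose that $\beta$ lies in all $\Lambda(P_n,f_n)$. Choose independent random elements $\xi_\ft$, where $\xi_\ft$ has the law $m_\beta$ conditioned on $\xi_\ft\succeq x_\ft$. The event that $\xi_\ft\succeq y_\ft(s)$ for all $\ft$ has probability $N(s)^{-\beta}$. By Lemma~\ref{lem:forest}, the indicator functions of these events multiply like the projections $e_{sS}$. So they define a state on $\CD$, and $\beta\in\Sigma(S,N)$ by Lemma~\ref{lem:criterion}.

Conversely, let $\beta\in\Sigma(S,N)$ and fix $n$. For $y\in P_n$, let $s_y\in S(P_n)$ consist of the first $y$ nodes on the track through the root $0$. Then $N(s_y)=f_n(y)^{-1}$, and the projections $e_{s_yS}$ multiply like the indicator functions of the sets $\{x\in P_n\mid x\succeq y\}$. This gives a unital $*$-homomorphism $C(P_n)\to C^*(S)$. A $\kms_\beta$-state pulls back to a probability measure that gives these sets the measures $f_n(y)^\beta$. So $\beta\in\Lambda(P_n,f_n)$.

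For uniqueness we use an iteration as in \cite{BLRSi}. Let $\phi$ be a $\kms_\beta$-state with $\beta>0$, and let $S'$ be the sum of finitely many of the $S(P_n)$. Choose $c>1$ with $N\geq c$ on $S'\setminus\{1\}$. Let $M$ be the supremum of $|\phi(v_sv_t^*)|$ over distinct $s,t\in S'$. To estimate one of these numbers we may assume $s\neq1$, by taking adjoints. Then $\phi(v_sv_t^*)=N(s)^{-\beta}\phi(v_t^*v_s)$. The element $v_t^*v_s$ is zero, or equals $v_{t'}v_{s'}^*$ with $s',t'\in S'$ and $ss'=tt'$. Right cancellation gives $s'\neq t'$. Hence $M\leq c^{-\beta}M$, so $M=0$. As $S'$ was arbitrary, $\phi(v_sv_t^*)=\delta_{s,t}N(s)^{-\beta}$ for all $s,t\in S$.
\end{proof}

\section{Temperatures in the absence of least common multiples}\label{sec:nonLCM}

If two elements of a weighted poset may have many minimal upper bounds, then a single interval can be removed from $\Lambda$ at no cost.

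\begin{lemma}\label{lem:interval}
For $0\leq c<\gamma<d$ there is a weighted poset $(P,f)$ with $[0,c]\cup[d,\infty)\subset\Lambda(P,f)$ and $\gamma\notin\Lambda(P,f)$.
\end{lemma}

\begin{proof}
Fix $\rho$ with $e^{-\gamma}<\rho<e^{-c}$. For an integer $k$, let $U$ be the set of $K\subset\{1,\dots,k\}$ with $|K|\geq\rho k$, ordered by inclusion. Let $P$ consist of $o$, two incomparable elements $x_1,x_2$, and the set $U$ placed above both of them. Put $f(x_1)=f(x_2):=2^{-1/d}$, and $f(K):=2^{-1/d}e^{-|K|}$ for $K\in U$.

Let $u(\beta)$ be the probability that a random subset, containing each point independently with probability $e^{-\beta}$, belongs to $U$. The masses are
\begin{gather*}
m_\beta(K)=2^{-\beta/d}e^{-\beta|K|}(1-e^{-\beta})^{k-|K|},\qquad m_\beta(x_i)=2^{-\beta/d}(1-u(\beta)),\\
m_\beta(o)=1-2^{-\beta/d}(2-u(\beta)).
\end{gather*}
Only the last one can be negative, and it is nonnegative for $\beta\geq d$. For $\beta\in[0,c]$ and large $k$, Chebyshev's inequality gives
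\[1-u(\beta)\leq\frac{\beta}{k(e^{-c}-\rho)^2}\leq\frac{\beta\log2}{d}\leq2^{\beta/d}-1,\]
so $m_\beta(o)\geq0$. As $k\to\infty$ we have $u(\gamma)\to0$, so $m_\gamma(o)\to1-2^{1-\gamma/d}<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonLCM}]
Let $C\subset[0,\infty)$ be closed. Every positive $\gamma\notin C$ lies in an interval $(c,d)$ with $c\geq0$ that is disjoint from $C$. Using Lemma~\ref{lem:interval} in place of Proposition~\ref{prop:separation}, the proof of Corollary~\ref{cor:family} writes $C$ as $\bigcap_n\Lambda(P_n,f_n)$ for countably many weighted posets. Now apply Proposition~\ref{prop:Houghton}.
\end{proof}

\section{Losing and regaining uniqueness}\label{sec:reentrant}

It remains to prove Theorem~\ref{thm:uniqueness}(2). We use the following result of Neshveyev and Stammeier \cite[Sections~2 and~3]{NS}, which rests on \cite{Nes}. Let $S$ be a countable right LCM monoid and $\beta\in\Sigma(S,N)$. Then $C^*(S)$ is the $C^*$-algebra of an \'etale groupoid whose unit space is the spectrum of the closed span of the $e_{sS}$. Its arrows are represented by the partial maps associated with the monomials $v_sv_t^*$. The pairs $(s,t)$ and $(s',t')$ give the same arrow at a point exactly when $sr=s'r'$ and $tr=t'r'$ for some $r,r'$ such that $e_{trS}$ takes the value $1$ at that point. There is a unique probability measure on the unit space that gives each $e_{sS}$ the integral $N(s)^{-\beta}$. The $\kms_\beta$-state is unique if and only if almost every point has trivial isotropy.

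For a right LCM compression monoid $S\subset G$, the unit space is $Y$, the measure is the product measure $\mu_\beta$ from the proof of Proposition~\ref{prop:compression}, and $v_sv_t^*$ acts as $st^{-1}$. Since $S$ is cancellative, the arrow given by $(s,t)$ is a unit only if $s=t$. We therefore have the following two implications.
\begin{enumerate}[(a)]
\item If the fixed points in $Y$ of every $g\in G\setminus\{1\}$ form a $\mu_\beta$-null set, then the $\kms_\beta$-state is unique.
\item If some $g\in G\setminus\{1\}$ with $g\lambda=\lambda$ fixes a set of positive measure, then it is not unique.
\end{enumerate}

\subsection{Lattices that detect a window}

An \emph{involution} of a weighted poset is a weight-preserving order automorphism $\kappa$ with $\kappa^2=\operatorname{id}$.

\begin{lemma}\label{lem:window}
Let $T\subset[1,2)$ be compact and nonempty, and let $\gamma\in[1,2)\setminus T$. There is a relatively open neighbourhood $V$ of $\gamma$ in $[1,2)$ with the following property. For every $\eta>0$ there is a weighted lattice $(P,f)$ with $[1,\infty)\subset\Lambda(P,f)$, and an involution $\kappa$, such that
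\[q(\beta):=m_\beta(\{x\in P\mid\kappa x\neq x\})\]
satisfies $q\leq\eta$ on $T$, $q\geq1/10$ on $V$, and $q\leq1/2$ on $[1,2)$.
\end{lemma}

\begin{proof}
Choose $r>0$ with $\gamma+r\leq2$ and $\operatorname{dist}(\gamma,T)>2r$. The set $\Sigma':=[1,\gamma]\cup[\gamma+r,\infty)$ is closed and additive. Proposition~\ref{prop:separation} gives a weight $f_0$ on some $2^E$ with $\Sigma'\subset\Lambda(2^E,f_0)$ and $\gamma+r/2\notin\Lambda(2^E,f_0)$. For $t\geq0$ put $f_t(K):=e^{-t|K|}f_0(K)$.

Let $t>0$ and $\beta\in\Sigma'$. The masses of $f_t$ at $\beta$ give the law of the intersection of two independent random sets. The first has the law determined by $f_0$, and equals $E$ with positive probability. The second contains each point independently with probability $e^{-t\beta}$. So these masses are strictly positive.

As $t\to\infty$, the mass of $K$ is $f_t(K)^\beta(1+O(e^{-t}))$, uniformly for $\beta\in[1,2]$. So there is a least $t\geq0$ with $[1,2]\subset\Lambda(2^E,f_t)$, and $t>0$. For this $t$, additivity gives $[1,\infty)\subset\Lambda(2^E,f_t)$. By minimality, the mass of some $K$ vanishes at some $\gamma'\in[1,2]$. Necessarily $K\neq E$, and $\gamma'\in(\gamma,\gamma+r)$ by the previous paragraph.

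Let $Q$ be the lattice of supersets $L$ of $K$, with the weight $(f_t(L)/f_t(K))^{\gamma'/\gamma}$. Its masses at $\beta$ are positive multiples of those of $f_t$ at $\beta\gamma'/\gamma$. So $[1,\infty)\subset\Lambda(Q)$, and the mass $b(\beta)$ of its least element vanishes at $\gamma$. For $\beta\in T$, the number $\beta\gamma'/\gamma$ lies in $[\beta,\beta+2r]\subset\Sigma'$, so $b(\beta)>0$. Put
\[\rho:=\tfrac12\min_Tb>0\quad\text{and}\quad V:=\{\beta\in[1,2)\mid b(\beta)<\rho/2\}.\]

Give $Q^k$ the product weight, whose masses are the product measures. Let $U\subset Q^k$ be the upward closed set of tuples with at most $\rho k$ entries equal to the least element. The probability $u(\beta)$ of $U$ is at most $1/(k\rho^2)$ on $T$ by Chebyshev's inequality, and at least $1/2$ on $V$ by Markov's inequality. Choose $k\geq1/(\eta\rho^2)$ and put
\[P:=\{(x,J)\in Q^k\times2^{\{1,2\}}\mid J=\emptyset\text{ or }x\in U\}.\]
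This set contains the least element and is closed under joins, so it is a lattice. Give $(x,J)$ the weight of $x$ multiplied by $e^{-|J|}$. For $\beta\geq1$ the masses of $P$ arise as follows. Choose $x\in Q^k$ at random, let $J$ contain each of $1,2$ independently with probability $e^{-\beta}$, and replace $J$ by $\emptyset$ if $x\notin U$. Thus $[1,\infty)\subset\Lambda(P)$. Let $\kappa$ interchange $1$ and $2$. Then $q(\beta)=2e^{-\beta}(1-e^{-\beta})u(\beta)$, and the factor in front of $u(\beta)$ lies in $[1/5,1/2]$ for $\beta\in[1,2]$.
\end{proof}

\subsection{A wreath product with controlled fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}(2)]
The set $\Sigma:=\{0\}\cup C\cup[2,\infty)$ is closed and additive. By Corollary~\ref{cor:family}, repeating members if necessary, there is a countably infinite family of weighted lattices $(P_n,f_n)_{n\in M_0}$ with $\bigcap_{n\in M_0}\Lambda(P_n,f_n)=\Sigma$.

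Write $T=\bigcup_{k\in\mathcal K}T_k$ with nonempty compact sets $T_k$, where $\mathcal K$ is a possibly empty set of positive integers. For each $k$, cover $[1,2)\setminus T_k$ by neighbourhoods $V_1,V_2,\dots$ from Lemma~\ref{lem:window}. Apply that lemma to $V_j$ with $\eta=2^{-j-l}$, for all $j,l\geq1$. This gives a family $(P_n,f_n,\kappa_n)_{n\in M_k}$ such that, for $\beta\in[1,2)$,
\begin{equation}\label{eq:summable}
\sum_{n\in M_k}q_n(\beta)<\infty\iff\beta\in T_k.
\end{equation}
Let $M$ be the disjoint union of $M_0$ and the sets $M_k$.

Let $F$ be the free group on generators $a_1,a_2,\dots$. Let $I$ be the union of the \emph{blocks} $\{n\}\times P_n\times F$, $n\in M$. To the coordinate $(n,x,u)$ attach the poset $P_n$, and put $\lambda_{(n,x,u)}:=x$. The group $F$ acts on $I$ by left translation $\tau$ in the last entry, and this action fixes $\lambda$.

Enumerate the points of $\CL$ that differ from $\lambda$ in exactly one coordinate as $\xi^1,\xi^2,\dots$. Every element of $P_n$ occurs infinitely often in the $n$-th block, both in $\lambda$ and in $\xi^j$. So there is a permutation $h_j$ of $I$, supported in a single block, with $h_j\lambda=\xi^j$. We now let $a_j$ act by $h_j\tau(a_j)$, which defines a new action of $F$ by symmetries. For $w\in F$, the points $wa_j\lambda$ are exactly those that differ from $w\lambda$ in one coordinate. So this action is transitive on $\CL$. Moreover, each $w\in F$ preserves every block, and acts as $\tau(w)$ on all but finitely many of them.

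For $k\in\mathcal K$, let $g_k$ be the symmetry that applies $\kappa_n$ in the coordinate $(n,o,1)$ for every $n\in M_k$. It fixes $\lambda$. The conjugate $wg_kw^{-1}$ applies $\kappa_n$ in the coordinates $w\cdot(n,o,1)$, $n\in M_k$. These conjugates commute and have square equal to the identity. We thus obtain an action by symmetries of the countable group
\[G:=\Bigl(\bigoplus_{\mathcal K\times F}\Z/2\Z\Bigr)\rtimes F.\]
Let $(S,N)$ be its compression monoid. By Proposition~\ref{prop:compression}, $S$ is right LCM and $\Sigma(S,N)\cap[1,2)=C$. Fix $\beta\in C$. Under $\mu_\beta$ the coordinates are independent, and the coordinate $(n,o,u)$ has the law $m_\beta$ of $P_n$.

Suppose that $\beta\in T_k$ for some $k$. The fixed points of $g_k$ have measure $\prod_{n\in M_k}(1-q_n(\beta))$, which is positive by \eqref{eq:summable} and $q_n\leq1/2$. By (b), the $\kms_\beta$-state is not unique.

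Now suppose that $\beta\notin T$, and let $g\in G\setminus\{1\}$. Assume first that the image $w$ of $g$ in $F$ is nontrivial. Choose $n\in M_0$ such that $w$, and hence $g$, acts as $\tau(w)$ on the $n$-th block. A fixed point of $g$ then has the same entry at all coordinates $(n,o,w^l)$, $l\in\Z$. These entries are independent with a common law. This law is not a point mass, since the largest element of $P_n$ has mass strictly between $0$ and $1$. So the fixed points form a null set.

If $w=1$, then $g$ is a product of the elements $ug_ku^{-1}$ over a nonempty finite set of pairs $(k,u)$. Fix one of these pairs. For all but finitely many $n\in M_k$, the element $g$ applies $\kappa_n$ exactly once in the coordinate $(n,o,u)$. The fixed points of $g$ therefore have measure at most the product of $1-q_n(\beta)$ over these $n$, which is zero by \eqref{eq:summable}. By (a), the $\kms_\beta$-state is unique. Hence $\Theta(S,N)\cap[1,2)=T$.
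\end{proof}

\end{document}
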